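\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Y}{\mathfrak{Y}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\IH}{\mathrm{IH}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ch}{\operatorname{ch}}

\numberwithin{equation}{section}
\newtheorem{df}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newenvironment{rmk}{\medskip\noindent{\bf Remark}\hskip 5pt}{\medskip}

\begin{document}

\title[The decomposition of toroidal highest weight modules]
{The decomposition of irreducible highest weight modules of the simply laced
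quantum toroidal algebras with respect to the level--$0$ action}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every simply laced type and every level, we decompose the irreducible
integrable highest weight modules of the quantum toroidal algebra with respect
to the level--$0$ action of the quantum affine algebra. Complete reducibility
always fails, but it holds for the layers of the Jordan filtration of a single
commuting operator. The multiplicities are given by intersection cohomology.
At level $1$ the components are listed by a combinatorial rule, and in type
$E_8$ they include a spectral shift of every irreducible module of the
Hernandez--Leclerc category.
\end{abstract}

\section{Introduction}

The level--$1$ integrable modules of $U_q(\widehat{\mathfrak{sl}}_2)$ carry a
second action of the same algebra, which has level $0$; see \cite{J}. The
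papers \cite{VV} and \cite{STU} extended this to $\widehat{\mathfrak{sl}}_n$
and recognized both actions as restrictions of one action of the quantum
toroidal algebra of \cite{GKV}. The level--$0$ action on the $q$--Fock space
was decomposed in \cite{TU}. For the irreducible level--$1$ modules this was
done by Takemura \cite{T}. The action is completely reducible and its
components are labelled by border strips, in agreement with the conjecture of
\cite{KKN}.

These results use the affine Hecke algebra and a second parameter $p$ of the
toroidal algebra, both of which are special to type $A$. Later work on modules
with diagonal Cartan currents, such as \cite{FJMM,BMRT,FM}, also concerns type
$A$.

The toroidal algebra and its two affine subalgebras exist for every simply
laced type. Saito \cite{S} constructed level--$1$ modules by vertex operators,
and Nakajima \cite{N1} constructed highest weight modules of all levels from
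quiver varieties. Outside type $A$ the module $V(\Lambda_0)$ itself has no
level--$0$ action preserving the degree and extending the action of $U_q(\g)$,
because its component of degree one is the adjoint representation \cite{CP}.
The basic toroidal module has one more boson. As far as we know, the
level--$0$ decomposition has not been determined in the types $D$ and $E$, even
for this module.

Here we determine it for all irreducible integrable highest weight modules $L$
of all simply laced types. Unless $L$ is trivial, the level--$0$ action is not
completely reducible (Theorem \ref{t:never}). It commutes, however, with a
locally nilpotent operator $\N$ built from the Cartan currents, and the layers
of the Jordan filtration of $\N$ are completely reducible (Theorem
\ref{t:main}):
\[
\Gr^jL\simeq\bigoplus_\theta \IH^j_!(X_\theta)\otimes M_\theta .
\]
The labels $\theta$, which take the place of the border strips, are diagrams
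built by a rule for adding boxes. Each $M_\theta$ is a finite dimensional
irreducible module whose Drinfeld polynomials are read off from $\theta$, and
$\IH_!$ is the image of compactly supported intersection cohomology in
intersection cohomology. At level $1$ every $\theta$ occurs, and for the basic
module $X_\theta$ is a variety of graded ideals of the Kleinian singularity.
For that module we also determine, up to spectral shift, which irreducible
modules occur (Theorem \ref{t:univ}). In type $E_8$ they are all those of the
category $\mathcal C_\Z$ of \cite{HL}.

Our tools are Nakajima's graded quiver varieties \cite{N1,N2} and the relative
hard Lefschetz theorem. Partial resolutions of quiver varieties were applied to
the branching of Kac--Moody algebras in \cite{N3}. Their identification with
Hilbert schemes of Kleinian singularities is due to \cite{CGGS}, and their
fibres were related to standard modules in \cite{N4}; this is the closest
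earlier work. The description of a perverse filtration as the Jordan filtration
of an ample class comes from \cite{CM}, and the hard Lefschetz theorem was used
for Jantzen filtrations in \cite{FH}. The proof of Theorem \ref{t:univ} is an
equivariant form of the construction of Bourbaki sequences (cf.\ \cite{Br}).

We do not treat non--simply laced types or roots of unity, and we obtain the
multiplicities from geometry and from a recursion, not from a closed formula.
In type $A$ we use the one--parameter algebra. It corresponds to a value of $p$
different from those of \cite{TU} and \cite{T}, so our results complement
these papers and do not contain them.

\section{The actions of the quantum affine algebra}

\subsection{Definition of the quantum toroidal algebra}

Let $I=\{0,1,\dots,r\}$ be the vertex set of the affine Dynkin diagram of type
$A^{(1)}_r$ $(r\ge2)$, $D^{(1)}_r$ or $E^{(1)}_r$, with Cartan matrix
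$(c_{ij})$. We write $i\sim j$ for adjacent vertices. Put
$I_0=I\setminus\{0\}$, and let $\g$ be the simple Lie algebra with diagram
$I_0$. Fix $q\in\C^\times$, not a root of unity, and put
$[l]=(q^l-q^{-l})/(q-q^{-1})$. Let $C(t)$ be the Cartan matrix with its
diagonal entries replaced by $t+t^{-1}$.

\begin{df}
The quantum toroidal algebra $U$ has generators $x^\pm_{i,m}$, $h_{i,l}$,
$k_i^{\pm1}$ $(i\in I$, $m\in\Z$, $l\in\Z\setminus\{0\})$. The $k_i$ and
$h_{i,l}$ commute with each other, and
\begin{gather*}
k_ix^\pm_{j,m}k_i^{-1}=q^{\pm c_{ij}}x^\pm_{j,m},\qquad
[h_{i,l},x^\pm_{j,m}]=\pm\frac{[l]}{l}\,C_{ij}(q^l)\,x^\pm_{j,m+l},\\
[x^+_{i,m},x^-_{j,n}]=\delta_{ij}\,
\frac{\psi^+_{i,m+n}-\psi^-_{i,m+n}}{q-q^{-1}},\\
(z-q^{\pm c_{ij}}z')\,x_i^\pm(z)x_j^\pm(z')
=(q^{\pm c_{ij}}z-z')\,x_j^\pm(z')x_i^\pm(z),\\
\underset{z_1,\dots,z_s}{\mathrm{Sym}}\ \sum_{b=0}^s(-1)^b
\genfrac{[}{]}{0pt}{}{s}{b}
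x_i^\pm(z_1)\cdots x_i^\pm(z_b)\,x^\pm_j(z)\,
x_i^\pm(z_{b+1})\cdots x_i^\pm(z_s)=0 .
\end{gather*}
In the last relation $i\ne j$ and $s=1-c_{ij}$. Here
$x^\pm_i(z)=\sum_mx^\pm_{i,m}z^{-m}$ and
$\sum_m\psi^\pm_{i,m}z^{-m}
=k_i^{\pm1}\exp\bigl(\pm(q-q^{-1})\sum_{l>0}h_{i,\pm l}z^{\mp l}\bigr)$.
\end{df}

The elements $x^\pm_{i,0}$, $k_i^{\pm1}$ $(i\in I)$ generate an image of
$U_q'(\widehat\g)$, and the level of a $U$--module means its level for this
subalgebra. The generators with $i\in I_0$ generate another image $U^{(0)}$ of
$U'_q(\widehat\g)$, in which the central element is $1$. Its action is the
\emph{level--$0$ action}.

A vector has \emph{$\ell$--weight} $\prod Y_{i,a}^{u_{i,a}}$
$(a\in\C^\times)$ if $k_i$ acts on it by $q^{\sum_au_{i,a}}$ and it is a
generalized eigenvector of $h_{i,l}$ with eigenvalue
$\frac{[l]}l\sum_au_{i,a}a^l$. Let $w=(w_{i,a})$ be a finitely supported family
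of non--negative integers. We denote by $L(w)$ the irreducible module generated
by a common eigenvector of $\ell$--weight $\prod Y_{i,a}^{w_{i,a}}$ which is
killed by all $x^+_{i,m}$. These are the irreducible integrable highest weight
modules of type $1$ \cite[\S1.2]{N1}.

Fix $w$. For another such family $v$ put
\begin{gather}
A_{i,a}=Y_{i,aq}Y_{i,aq^{-1}}\prod_{j\sim i}Y_{j,a}^{-1},\qquad
m_v=\prod_{i,a}Y_{i,a}^{w_{i,a}}A_{i,a}^{-v_{i,a}}
=\prod_{i,a}Y_{i,a}^{u_{i,a}(v)},\nonumber\\
u_{i,a}(v)=w_{i,a}-v_{i,aq}-v_{i,aq^{-1}}+\sum_{j\sim i}v_{j,a}.\label{e:u}
\end{gather}
The monomial $m_v$ determines $v$. We have $L(w)=\bigoplus_vL(w)_v$, where
$L(w)_v$ is the space of $\ell$--weight $m_v$. The \emph{degree} of $v$ is
$d(v)=\sum_av_{0,a}$. The level--$0$ action preserves the family $(v_{0,a})_a$,
and hence the degree.

\subsection{Graded quiver varieties}\label{s:quiver}

Take vector spaces $V_i(a)$ and $W_i(a)$ of dimensions $v_{i,a}$ and $w_{i,a}$,
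and consider collections of linear maps
\begin{gather*}
B_{ji}:V_i(a)\to V_j(aq)\quad(j\sim i),\\
\alpha:W_i(a)\to V_i(aq),\qquad \beta:V_i(a)\to W_i(aq).
\end{gather*}
Choose signs $\epsilon_{ij}=-\epsilon_{ji}$ and form
\begin{equation}\label{e:complex}
V_i(aq^{-1})\xrightarrow{\ \sigma_{i,a}\ }
W_i(a)\oplus\bigoplus_{j\sim i}V_j(a)
\xrightarrow{\ \tau_{i,a}\ }V_i(aq),
\end{equation}
where $\sigma_{i,a}=(\beta,B_{ji})$ and
$\tau_{i,a}=(\alpha,\epsilon_{ij}B_{ij})$. Put
$\mu_{i,a}=\tau_{i,a}\sigma_{i,a}$. A collection is \emph{stable} if
$\alpha(W)$ generates $V$ under the maps $B$. In that case all $\tau_{i,a}$ are
surjective. We call $\bigoplus_a\Ker\sigma_{i,a}$ the \emph{socle at $i$}.

The graded quiver variety is
\[
\M(v)=\{\text{stable collections with }\mu=0\}\Big/\prod_{i,a}GL(V_i(a)).
\]
The spaces $V_i(a)$ give vector bundles $\V_i(a)$ on it, and we put
$\V_0=\bigoplus_a\V_0(a)$. Our collections are the transposes of those in
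\cite{N1,N2}.

Let $\Gamma\subset SL_2(\C)$ be the finite group with McKay graph $I$. Denote
its irreducible representations by $\rho_i$, with $\rho_0$ trivial, and its
defining representation by $Q$. Put $S=\mathrm{Sym}\,Q=\C[x,y]$. Suppose that
$W(aq^k)=0$ for all $k>0$ and that $v$ is supported on $\{aq^k\mid k>0\}$. Then
$\beta=0$, and $\alpha$ vanishes outside $W(a)$. The preprojective algebra is
Morita equivalent to $S\rtimes\Gamma$ \cite{CBH}, and so
\begin{equation}\label{e:mckay}
\M(v)=\{J\subset S\otimes\overline W\},\qquad
\overline W=\bigoplus_iW_i(a)\otimes\rho_i .
\end{equation}
Here $J$ runs over the graded $\Gamma$--stable $S$--submodules such that
$\rho_i$ occurs $v_{i,aq^{k+1}}$ times in degree $k$ of the quotient. This
variety is projective.

\subsection{Action on the cohomology}

All cohomology has complex coefficients. Let $e_{i,a}$ be the family with a
single entry $1$ at $(i,a)$. For $v'=v+e_{i,a}$ the Hecke correspondence
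$\mathfrak P\subset\M(v')\times\M(v)$ consists of the pairs whose second member
is the quotient of the first by a line in the socle. It is smooth, and its
projections $p'$ and $p$ are proper. Let $\xi$ be the first Chern class of the
line. A class on $\mathfrak P$ is \emph{tautological} if it is a polynomial in
the Chern classes of the bundles $p^*\V_j(b)$ and $p'^*\V_j(b)$. Equivalently,
it is a polynomial in $\xi$ and the Chern classes of the $p^*\V_j(b)$.

We use the following results; see Sections 4.1, 5.5, 9.3--9.4 and 13.2--13.4 of
\cite{N1}.

\begin{prop}[\cite{N1}]\label{p:nak}
{\rm (a)} The group $\prod GL(V_i(a))$ acts freely on the stable solutions of
$\mu=0$, and $\mu$ is a submersion at each of them. The variety $\M(v)$ is
smooth, connected if non--empty, and projective over the corresponding affine
quotient.

{\rm (b)} The algebra $U$ acts on $\bigoplus_vH^*_c(\M(v))$ and on
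$\bigoplus_vH^*(\M(v))$ by the following formulas. The summand $v$ has
$\ell$--weight $m_v$, and $h_{i,l}$ multiplies it by
\begin{equation}\label{e:h}
\frac{[l]}{l}\Bigl(\sum_aw_{i,a}a^l-\sum_jC_{ij}(q^l)\,p_{j,l}\Bigr),\qquad
p_{j,l}=\sum_aa^l\sum_se^{-l\xi_{j,a,s}},
\end{equation}
where the $\xi_{j,a,s}$ are the Chern roots of $\V_j(a)$. The only non--zero
components of $x^+_{i,m}$ and $x^-_{i,m}$ are those between the summands $v$
and $v'=v+e_{i,a}$. They are respectively
\begin{equation}\label{e:x}
y\mapsto p_*(\lambda^m\kappa^+p'^*y),\qquad
y\mapsto p'_*(\lambda^m\kappa^-p^*y).
\end{equation}
Here $\lambda$ is a non--zero multiple of $e^{-\xi}$, and $\kappa^\pm$ are
invertible tautological classes independent of $m$.

{\rm (c)} The module $\bigoplus_vH^*_c(\M(v))$ is generated from the
one--dimensional summand $v=0$ by the operators $x^-_{i,m}$.
\end{prop}

The module in (c) is the standard module of \cite{N1}, because $\M(v)$ retracts
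onto its fibre over the origin of the affine quotient.

Write $H^*_!$ for the image of $H^*_c\to H^*$. The next statement is contained
in \cite[\S14]{N1} for Dynkin diagrams. We repeat the argument in our setting.

\begin{prop}\label{p:irr}
We have $L(w)_v=H^*_!(\M(v))$ for all $v$.
\end{prop}

\begin{proof}
By Proposition \ref{p:nak}, $\bigoplus_vH^*_!(\M(v))$ is a highest weight
module with the required highest $\ell$--weight. To see that it is irreducible,
it suffices to show that a class $y\in H^*(\M(v'))$, $v'\neq0$, which is killed
by all $x^+_{i,m}$ must be zero.

The powers $\lambda^m$ span all polynomials in the nilpotent class $\xi$. Hence
$p_*(\xi^s\kappa^+p'^*y)=0$ for all $s\ge0$ and every Hecke correspondence.
Write $\lambda^m\kappa^-=\kappa^+\sum_s\xi^s\,p^*c_s$. For
$y'\in H^*_c(\M(v))$ we obtain
\[
\int_{\M(v')}y\cdot x^-_{i,m}y'
=\sum_s\int_{\M(v)}p_*(\xi^s\kappa^+p'^*y)\cdot c_s\,y'=0 .
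\]
By (c), $y$ is orthogonal to all of $H^*_c(\M(v'))$. Poincar\'e duality gives
$y=0$.
\end{proof}

\subsection{Level--$0$ action and the operator $\N$}

The eigenvalues of the McKay adjacency matrix are the traces of elements of
$\Gamma$. Since $q$ is not a root of unity, $C(q^l)$ is therefore invertible.
For $l>0$ put
\[
\mathsf I_l=\sum_{i\in I}\bigl(C(q^l)^{-1}\bigr)_{0i}
\Bigl(\sum_aw_{i,a}a^l-\frac{l}{[l]}h_{i,l}\Bigr).
\]
The defining relations show that $\mathsf I_l$ commutes with $U^{(0)}$. By
(\ref{e:h}) it acts as multiplication by $p_{0,l}$. Thus on $L(w)_v$
\begin{equation}\label{e:Delta}
\exp\Bigl(-\sum_{l>0}\mathsf I_l\frac{z^l}{l}\Bigr)
=\prod_{a,s}\bigl(1-za\,e^{-\xi_{0,a,s}}\bigr)
\end{equation}
is a polynomial of degree $d(v)$ in $z$ with invertible leading coefficient. It
plays the role of the operator $\hat\Delta$ of \cite{J}.

\begin{df}
The operator $\N$ on $L(w)$ is defined by requiring that $\N$ be nilpotent on
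each $L(w)_v$ and that $e^{-\N}$ be the unipotent part of the leading
coefficient of {\rm(\ref{e:Delta})}. Its Jordan filtration is
\[
\mathcal F^j=\sum_{b-a\ge j}\Ker\N^{a+1}\cap\im\N^b,\qquad
\Gr^jL(w)=\mathcal F^j/\mathcal F^{j+1}.
\]
\end{df}

This definition uses only the $U$--module structure. The operator $\N$ commutes
with $U^{(0)}$, so each $\mathcal F^j$ is a $U^{(0)}$--submodule.
Geometrically, $\N$ is multiplication by $c_1(\V_0)$. On each $L(w)_v$ the
Jordan filtration is the unique finite decreasing filtration such that
$\N\mathcal F^j\subset\mathcal F^{j+2}$ and $\N^j:\Gr^{-j}\to\Gr^j$ is
bijective for all $j\ge0$ \cite[1.6.1]{De}.

\section{Diagrams and the level--$0$ representations}

\subsection{Diagrams}

We regard $v_{i,a}$ as the number of boxes at the position $(i,a)$.

\begin{df}
A box may be added to $v$ at the position $(i,aq)$ if $u_{i,a}(v)>0$. A
\emph{diagram} is a family $v$ obtained from $0$ by a sequence of such
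additions. A family $v$ is \emph{dominant} if $u_{i,a}(v)\ge0$ for all
$i\in I_0$ and all $a$. The set of dominant diagrams is denoted by $\Theta(w)$.
\end{df}

\begin{lemma}\label{l:diag}
The variety $\M(v)$ is non--empty if and only if $v$ is a diagram. If some
point of $\M(v)$ has zero socle at every $i\in I_0$, then $v\in\Theta(w)$.
\end{lemma}

\begin{proof}
At any point of $\M(v)$, formulas (\ref{e:u}) and (\ref{e:complex}) give
\begin{equation}\label{e:euler}
u_{i,a}(v)=\dim(\Ker\tau_{i,a}/\im\sigma_{i,a})-\dim\Ker\sigma_{i,a}.
\end{equation}
So the second assertion follows from the first.

Suppose that $u_{i,a}(v)>0$. By (\ref{e:euler}) there is a hyperplane in
$\Ker\tau_{i,a}$ containing $\im\sigma_{i,a}$. Replace $V_i(aq)$ by the
quotient of the middle term of (\ref{e:complex}) by this hyperplane, and let
the maps leaving the new space factor through the old one. This gives a point
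of $\M(v+e_{i,aq})$. Hence $\M(v)\ne\emptyset$ for every diagram $v$.

Conversely let $v\neq0$ and $\M(v)\neq\emptyset$. The image of $\M(v)$ in the
affine quotient is closed and stable under scaling, so it contains the origin.
At a point over the origin all compositions $\beta B\cdots B\alpha$ vanish, and
stability gives $\beta=0$. Choosing $(i,a)$ with $V_i(a)\ne0$ and $V(aq)=0$, we
see that this point has non--zero socle at $i$.

Divide by the whole socle at $i$. We get a point of some $\M(v')$, and $v'$ is
a diagram by induction. For this point the maps $\sigma_{i,a}$ are injective,
so (\ref{e:euler}) gives $u_{i,a}(v')\ge v_{i,aq}-v'_{i,aq}$ for every $a$. A
box at $(i,aq)$ lowers only $u_{i,a}$ and $u_{i,aq^2}$. Therefore the missing
boxes can be added one at a time, those at $(i,aq^3)$ always before those at
$(i,aq)$.
\end{proof}

By Proposition \ref{p:nak}(a), for a diagram $v$ the dimension of $\M(v)$ is
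\begin{equation}\label{e:dim}
D(v)=\sum_{i,a}v_{i,a}\Bigl(w_{i,aq}+w_{i,aq^{-1}}-v_{i,a}-v_{i,aq^2}
+\sum_{j\sim i}v_{j,aq}\Bigr).
\end{equation}

\subsection{The level--$0$ representations associated with the diagrams}

\begin{df}
For a dominant $\theta$, let $M_\theta$ be the finite dimensional irreducible
level--$0$ module of $U'_q(\widehat\g)$ with highest $\ell$--weight
$\prod_{i\in I_0,\,a}Y_{i,a}^{u_{i,a}(\theta)}$.
\end{df}

Thus the Drinfeld polynomials of $M_\theta$ are
$\prod_a(1-az)^{u_{i,a}(\theta)}$, $i\in I_0$.

Fix a family $\nu=(\nu_a)$. Until the end of Section \ref{s:X} we consider only
those $v$ for which $v_{0,a}=\nu_a$ for all $a$. Put
\[
W'_i(a)=\begin{cases}W_i(a)\oplus V_0(a)&(i\sim0),\\ W_i(a)&\text{otherwise,}
\end{cases}\qquad i\in I_0 .
\]
Let $\M'(v)$ be the graded quiver variety of the Dynkin diagram $I_0$, formed
from the spaces $V_i(a)$ and $W'_i(a)$ with $i\in I_0$. The $\ell$--weight
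attached to $\M'(v)$ is obtained from $m_v$ by setting $Y_{0,a}=1$. We denote
it by $\bar m_v$.

\subsection{Character formulas}

The character of $M_\theta$ has the following geometric description; see
Sections 2.6, 3.3 and 14.3 of \cite{N1} and Section 8 of \cite{N2}. All
intersection complexes $\IC$ are normalized to be perverse.

\begin{prop}[\cite{N1,N2}]\label{p:fin}
Only finitely many $\M'(v)$ are non--empty. There are an affine variety $\M'_0$
and projective maps $\pi'_v:\M'(v)\to\M_0'$ with the following properties.

{\rm (a)} The coordinates on $\M_0'$ are the entries of the compositions
$\beta B\cdots B\alpha:W'\to W'$.

{\rm (b)} If $\theta$ is dominant and $\M'(\theta)\ne\emptyset$, then
$\pi'_\theta$ is an isomorphism over a dense open subset $O_\theta$ of its
image. The $O_\theta$ form a stratification of $\M_0'$, and the complexes
$\IC(\overline{O}_\theta)$ are constructible with respect to it.

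{\rm (c)} There are graded vector spaces $K^\theta_v$ such that
\begin{equation}\label{e:fin}
\pi'_{v*}\C[\dim\M'(v)]\simeq
\bigoplus_\theta K^\theta_v\otimes\IC(\overline O_\theta).
\end{equation}
The module $M_\theta$ has $q$--character $\sum_v\dim K^\theta_v\cdot\bar m_v$.
In particular $K^\theta_\theta=\C$, and $K^\theta_v=0$ unless $v\ge\theta$
entrywise.
\end{prop}

The Poincar\'e polynomials of the spaces $K^\theta_v$ are the coefficients of
the $q,t$--character of $M_\theta$, for which \cite{N2} gives an algorithm.

\section{Intersection cohomology and the decomposition}

\subsection{Intersection cohomology}\label{s:X}

For an irreducible variety $X$ put
\[
\IH^j_!(X)=\im\bigl(H^j_c(X,\IC(X))\to H^j(X,\IC(X))\bigr).
\]
If $X$ is projective, this is the usual intersection cohomology $\IH^j(X)$,
with the degrees centred at $0$.

\begin{lemma}\label{l:HL}
Let $f:X\to Z$ be a projective map to an affine variety, and let $\eta$ be the
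first Chern class of a relatively ample line bundle. Then
$\eta^j:\IH^{-j}_!(X)\to\IH^j_!(X)$ is bijective for all $j\ge0$.
\end{lemma}

\begin{proof}
By the decomposition theorem \cite[6.2.5]{BBD},
$f_*\IC(X)\simeq\bigoplus_s\mathcal P_s[-s]$ with $\mathcal P_s$ perverse. As
$Z$ is affine, $H^k(Z,\mathcal P_s)=0$ for $k>0$ and $H^k_c(Z,\mathcal P_s)=0$
for $k<0$ \cite[\S4.1]{BBD}. Hence $\IH^s_!(X)$ is the image of
$H^0_c(Z,\mathcal P_s)\to H^0(Z,\mathcal P_s)$.

On $\mathcal P_{-j}$ the class $\eta^j$ has components
$\mathcal P_{-j}\to\mathcal P_s[j-s]$ with $s\le j$. Those with $s<j$ map
$H^0(Z,\mathcal P_{-j})$ to $H^{j-s}(Z,\mathcal P_s)=0$. The component with
$s=j$ is an isomorphism by the relative hard Lefschetz theorem
\cite[6.2.10]{BBD}.
\end{proof}

We now construct the varieties to which the lemma will be applied. Let $T$ be
the vector space of the maps $\alpha$ and $\beta$ at the vertex $0$, and put
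\[
\mathcal A=\M_0'\times T,\qquad G=\prod_aGL(V_0(a)).
\]
By Proposition \ref{p:fin}(a), a point of $\mathcal A$ is a finite collection
of linear maps between the homogeneous components of $V_0$ and $W$. Each of
them multiplies the degree by a positive power of $q$. So $\mathcal A$ is a
closed $G$--stable subvariety in the space of representations of a finite
quiver without oriented cycles. The maps $\mu_{0,a}$ are sums of compositions
of the kind just described, and they define a morphism
\[
\mu_0:\mathcal A\to\mathsf E=\bigoplus_a\Hom\bigl(V_0(aq^{-1}),V_0(aq)\bigr).
\]
Let $\mathcal U\subset\mathcal A$ be the open set on which $V_0$ is generated
by $W$, and put
\[
\widetilde\Y=\mathcal U\cap\mu_0^{-1}(0),\qquad \Y=\widetilde\Y/G .
\]
The set $\mathcal U$ is the stable set of \cite{K} for the determinant
character, and $G$ acts freely on it. Hence $\widetilde\Y\to\Y$ is a principal
$G$--bundle, $\Y$ is projective over an affine variety, and the line bundle
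$\det\V_0$ on $\Y$ is relatively ample.

A collection for $I$ is the same as a collection for $I_0$ and $W'$, together
with a point of $T$. It is stable if and only if the former is stable and $V_0$
is generated by $W$. Therefore
\begin{equation}\label{e:red}
\M(v)=\bigl\{(y,t)\in\M'(v)\times T\ \big|\ (\pi'_v(y),t)\in\widetilde\Y\bigr\}
\big/G,
\end{equation}
and we obtain projective maps $\pi_v:\M(v)\to\Y$.

\begin{df}
For $\theta\in\Theta(w)$ we put $X_\theta=\pi_\theta(\M(\theta))$. It is an
irreducible closed subvariety of $\Y$.
\end{df}

\begin{prop}\label{p:dec}
The varieties $X_\theta$ are pairwise distinct, $\dim X_\theta=D(\theta)$, and
\begin{equation}\label{e:dec}
\pi_{v*}\C[\dim\M(v)]\simeq\bigoplus_\theta K^\theta_v\otimes\IC(X_\theta).
\end{equation}
Here $\theta$ runs over the dominant diagrams with $\theta_{0,a}=\nu_a$ for all
$a$.
\end{prop}

\begin{proof}
Let $Z_v\subset\M'(v)\times T$ be the inverse image of $\mathcal U$, and let
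$\varpi_v:Z_v\to\mathcal U$ be the projection. By Proposition \ref{p:nak}(a),
$\mu_0\circ\varpi_v$ is a submersion along its zero fibre.

Let $\iota:\widetilde\Y\to\mathcal U$ be the inclusion and put
$e=\dim\mathsf E$. The pull--back of the Thom class of $0\in\mathsf E$ defines
a morphism of functors $\iota^*[-2e]\to\iota^!$. It is compatible with proper
direct images, and it is an isomorphism on the constant sheaf of a variety
smooth over $\mathsf E$. So it is an isomorphism on $\varpi_{v*}\C$, and hence
on every direct summand of this complex. By (\ref{e:fin}) this applies to
\[
\mathcal I_\theta=\IC(\overline O_\theta\times T)\big|_{\mathcal U}.
\]
It follows that $\mathcal J_\theta=\iota^*\mathcal I_\theta[-e]$ is Verdier
self--dual.

Put $\widetilde O_\theta=(O_\theta\times T)\cap\widetilde\Y$. The map
$\varpi_\theta$ is an isomorphism over $(O_\theta\times T)\cap\mathcal U$.
Hence $\widetilde O_\theta$ is either empty or smooth of codimension $e$ in
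$O_\theta\times T$. Since the codimension is the same for all strata,
$\mathcal J_\theta$ restricts to $\C[\dim\widetilde O_\theta]$ on
$\widetilde O_\theta$, and on any other $\widetilde O_{\theta'}$ it is
concentrated in degrees less than $-\dim\widetilde O_{\theta'}$. Together with
self--duality, this says that $\mathcal J_\theta$ is the intersection complex
of the closure of $\widetilde O_\theta$. In particular it is zero if
$\widetilde O_\theta$ is empty.

The stalks of $\mathcal I_\theta$ are non--zero at every point of
$\varpi_\theta(Z_\theta)$. So the support of $\mathcal J_\theta$ is
$\varpi_\theta(Z_\theta)\cap\widetilde\Y$. By (\ref{e:red}) and Lemma
\ref{l:diag}, this set is non--empty exactly when $\theta$ is a diagram, and
then it is the inverse image of $X_\theta$. Thus $\widetilde O_\theta/G$ is
dense in $X_\theta$, which proves the first two assertions.

Applying proper base change to (\ref{e:fin}), we obtain the pull--back of
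(\ref{e:dec}) to $\widetilde\Y$. The left hand side of (\ref{e:dec}) is a sum
of shifted simple perverse sheaves by the decomposition theorem. Since $G$ is
connected, the shifted pull--back is fully faithful on perverse sheaves
\cite[4.2.5]{BBD}. This gives (\ref{e:dec}).
\end{proof}

\subsection{The decomposition}

\begin{thm}\label{t:main}
For every $w$ and every $j\in\Z$ there is an isomorphism of $U^{(0)}$--modules
\begin{equation}\label{e:main}
\Gr^jL(w)\simeq\bigoplus_{\theta\in\Theta(w)}\IH^j_!(X_\theta)\otimes M_\theta,
\end{equation}
where $U^{(0)}$ acts on the second factor. On the summand $\theta$ the operator
$\mathsf I_l$ is the scalar $\sum_a\theta_{0,a}a^l$, and
$\N:\Gr^j\to\Gr^{j+2}$ is multiplication by $c_1(\V_0)$ on the first factor.
\end{thm}

\begin{proof}
Fix $\nu$, and let $L^\nu$ be the sum of the $L(w)_v$ with $v_{0,a}=\nu_a$. It
is a finite dimensional $U^{(0)}$--submodule, and $L(w)$ is the direct sum of
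these submodules. Put $K^\theta=\bigoplus_vK^\theta_v$ and
\[
\mathcal K=\bigoplus_v\pi_{v*}\C[\dim\M(v)]
\simeq\bigoplus_\theta K^\theta\otimes\IC(X_\theta).
\]
By Proposition \ref{p:irr}, $L^\nu$ is the image of
$H^*_c(\Y,\mathcal K)\to H^*(\Y,\mathcal K)$. Hence
\begin{equation}\label{e:split}
L^\nu=\bigoplus_{\theta,s}\IH^s_!(X_\theta)\otimes K^\theta .
\end{equation}
Let $\mathcal G^j$ be the sum of the terms with $s\ge j$.

The class $c_1(\V_0)$ is pulled back from $\Y$. So $\N$ acts in
(\ref{e:split}) on the first factor only and raises $s$ by $2$. By Lemma
\ref{l:HL}, $\mathcal G^\bullet$ has the two properties which characterize the
Jordan filtration. Therefore $\mathcal G^j=\mathcal F^j\cap L^\nu$. The class
$p_{0,l}$ is also pulled back from $\Y$, and its part of positive degree raises
$s$. This proves the statements about $\N$ and $\mathsf I_l$.

Next we examine the action of $U^{(0)}$. Dividing by a line in the socle at a
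vertex $i\in I_0$ changes neither $V_0$ nor any composition between $V_0$ and
$W$. Hence $\pi_{v'}p'=\pi_vp$ on the Hecke correspondences with $i\in I_0$.
The operators (\ref{e:h}) and (\ref{e:x}) for $i\in I_0$ are thus composed of
pull--backs, cup products and Gysin maps, all taken over $\Y$. So each of them
is induced by an element of
\[
\bigoplus_k\mathrm{Ext}^k(\mathcal K,\mathcal K)=
\bigoplus_{\theta,\theta',k}\Hom(K^\theta,K^{\theta'})\otimes
\mathrm{Ext}^k\bigl(\IC(X_\theta),\IC(X_{\theta'})\bigr).
\]
On the right the term indexed by $k$ raises $s$ by $k$. The $\IC(X_\theta)$ are
pairwise non--isomorphic simple perverse sheaves. So this term vanishes for
$k<0$, and for $k=0$ it is $\delta_{\theta\theta'}\mathrm{End}(K^\theta)$.

It follows that $U^{(0)}$ acts on $\mathcal G^j/\mathcal G^{j+1}$ through the
factors $K^\theta$. In particular $K^\theta$ is a $U^{(0)}$--module whenever
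$\IH^*_!(X_\theta)\neq0$. Its subspace $K^\theta_v$ comes from $L(w)_v$, and so
has $\ell$--weight $\bar m_v$. By Proposition \ref{p:fin}(c), $K^\theta$ has
highest $\ell$--weight $\bar m_\theta$ and the same dimension as $M_\theta$. So
$M_\theta$ is a composition factor of $K^\theta$, and $K^\theta\simeq M_\theta$.
\end{proof}

Taking cohomology in (\ref{e:dec}) also gives a recursion for the
multiplicities. Write $P(E)=\sum_jt^j\dim E^j$ for a graded vector space $E$.
Then for $\theta\in\Theta(w)$
\begin{equation}\label{e:rec}
P\bigl(\IH_!(X_\theta)\bigr)=t^{-D(\theta)}P\bigl(H_!(\M(\theta))\bigr)
-\sum_{\theta'<\theta}P(K^{\theta'}_\theta)\,P\bigl(\IH_!(X_{\theta'})\bigr),
\end{equation}
where $\theta'$ runs over the dominant diagrams with
$\theta'_{0,a}=\theta_{0,a}$ for all $a$.

The passage to $\Gr$ in (\ref{e:main}) cannot be avoided.

\begin{thm}\label{t:never}
If $w\ne0$, then $L(w)$ is not completely reducible as a $U^{(0)}$--module, and
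$\N$ has Jordan blocks of arbitrarily large size.
\end{thm}

\begin{proof}
Choose $a$ such that $W(a)\neq0$ and $W(aq^k)=0$ for all $k>0$. We use the
description (\ref{e:mckay}). The module $(S\otimes\overline W)^\Gamma$ has
positive rank over the two--dimensional ring $S^\Gamma$. So we can choose $k$
such that $\dim(S_k\otimes\overline W)^\Gamma=n+1$ with $n\ge1$ as large as we
please.

For a hyperplane $H\subset(S_k\otimes\overline W)^\Gamma$, let $J_H$ be the
largest graded $\Gamma$--stable submodule whose invariant part is
$H\oplus(S_{>k}\otimes\overline W)^\Gamma$. It contains
$S_{>k}\otimes\overline W$, and by maximality the quotient has zero socle at
every $i\in I_0$. Only finitely many diagrams arise from the $J_H$. So for one
of them, say $\theta$, the map
\[
\M(\theta)\to\PP^n,\qquad J\mapsto J_k^\Gamma,
\]
is surjective. The bundle $\V_0(aq^{k+1})$ is the pull--back of
$\mathcal O(1)$, and the other $\V_0(b)$ are trivial. As $\M(\theta)$ is
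projective, $L(w)_\theta=H^*(\M(\theta))$, and $\eta=c_1(\V_0)$ satisfies
$\eta^n\neq0$. This proves the assertion about $\N$.

Suppose that $L(w)$ is completely reducible. Then it is the direct sum of the
common kernel of the $x^+_{i,m}$ and the sum of the images of the $x^-_{i,m}$,
where $i\in I_0$. Both summands are stable under all $h_{j,l}$, $j\in I$. So we
may write $1=y+y'$ accordingly inside $H^*(\M(\theta))$.

By (\ref{e:x}), $y'$ is supported on the set of points with non--zero socle at
some $i\in I_0$. This is a proper closed subset of the connected variety
$\M(\theta)$, because it omits some $J_H$. So $y'$ has no component of degree
$0$, and $y$ is invertible.

In a completely reducible module the $h_{i,l}$, $i\in I_0$, are diagonalizable
on the common kernel of the $x^+_{i,m}$. Thus $y$ is an eigenvector of these
operators. Since $y$ is invertible, the classes (\ref{e:h}) with $i\in I_0$ are
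scalars. Put $c_j(t)=\sum_st^sc_1(\V_j(aq^s))$. The components of degree $2$ in
(\ref{e:h}) give $\sum_jC_{ij}(q^l)c_j(q^l)=0$ for all $l>0$. Since
$c_0(t)=t^{k+1}\eta$, we obtain
\[
\sum_{j\in I_0}C_{ij}(t)\,c_j(t)=
\begin{cases}t^{k+1}\eta&(i\sim0),\\0&\text{otherwise,}\end{cases}
\qquad i\in I_0 .
\]
The vector $(c_j(t))_{j\in I_0}$ is therefore non--zero. If its extreme powers
of $t$ are $t^s$ and $t^{s'}$, with $s\le s'$, then the left hand side contains
both $t^{s-1}$ and $t^{s'+1}$. The right hand side contains only one power of
$t$, and this is a contradiction.
\end{proof}

\subsection{Level--$1$ case}

The modules of level $1$ are, up to spectral shift, the modules $L(e_{i,1})$
with $\dim\rho_i=1$. For them every $\M(v)$ is of the form (\ref{e:mckay}) with
$\overline W=\rho_i$, and hence is projective. The point $\pi_v(J)$ is the
isomorphism class of the quotient map of $S^\Gamma$--modules
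$(S\otimes\rho_i)^\Gamma\to(S\otimes\rho_i)^\Gamma/J^\Gamma$. So the points of
$X_\theta$ are the graded submodules $J^\Gamma$ with $J\in\M(\theta)$. For
$i=0$ they are graded ideals of colength $d(\theta)$ in the coordinate ring of
$\C^2/\Gamma$.

\begin{cor}\label{c:one}
For a module of level $1$ we have
\[
\Gr^jL(w)\simeq\bigoplus_{\theta\in\Theta(w)}\IH^j(X_\theta)\otimes M_\theta .
\]
Every dominant diagram $\theta$ contributes. It does so in each of the layers
$j=-D(\theta),-D(\theta)+2,\dots,D(\theta)$, exactly once in the extreme
layers, and in no layer with $|j|>D(\theta)$.
\end{cor}

\begin{proof}
The variety $X_\theta$ is irreducible and projective of dimension $D(\theta)$.
So $\IH^{\pm D(\theta)}(X_\theta)=\C$, and $\IH^j(X_\theta)=0$ for
$|j|>D(\theta)$. Now apply Theorem \ref{t:main} and Lemma \ref{l:HL}.
\end{proof}

Let $L_0=L(e_{0,1})$ be the basic module. Its character is known to be that of
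$V(\Lambda_0)$ tensored with the Fock space of one boson; see \cite{N4}. Let
$\mathsf Q$ be the root lattice of $\g$. Corollary \ref{c:one} gives the
following counterpart of the border strip formula of \cite{KKN}:
\begin{equation}\label{e:char}
\frac{\sum_{\gamma\in\mathsf Q}z^{(\gamma,\gamma)/2}e^\gamma}
{\prod_{k\ge1}(1-z^k)^{r+1}}
=\sum_{\theta\in\Theta(e_{0,1})}z^{d(\theta)}\,\dim\IH^*(X_\theta)\,
\ch M_\theta .
\end{equation}

We next ask which modules $M_\theta$ occur in $L_0$. Let $\g$ be of type $D$ or
$E$, and let $\bullet$ be the vertex adjacent to $0$. Then $-1\in\Gamma$. Call
a monomial \emph{even} if it involves only variables $Y_{i,q^k}$ such that $-1$
acts on $\rho_i$ by $(-1)^k$. The irreducible modules with even highest
$\ell$--weight are the simple objects of the category $\mathcal C_\Z$ of
\cite{HL}. Every finite dimensional irreducible module of type $1$ is a tensor
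product of spectral shifts of these. Since $-1$ acts on $S_k$ by $(-1)^k$, all
$\ell$--weights of $L_0$ are even.

Let $\mathcal L$ be the group generated by the monomials
$A_{i,a}|_{Y_0=1}$, $i\in I$. Note that $A_{0,a}|_{Y_0=1}=Y_{\bullet,a}^{-1}$.

\begin{thm}\label{t:univ}
Let $\g$ be of type $D$ or $E$, and let $M$ be a finite dimensional irreducible
level--$0$ module with even highest $\ell$--weight $m$. Some spectral shift of
$M$ is a composition factor of $L_0$ if and only if $m\in\mathcal L$. In type
$E_8$ this condition always holds.
\end{thm}

\begin{proof}
The condition is necessary, because every $\bar m_v$ lies in $\mathcal L$ and
$\mathcal L$ is stable under spectral shifts.

For the converse we write monomials additively, replacing $Y_{i,q^k}$ by
$t^k\rho_i$. Then $A_{i,q^{k+1}}$ becomes $t^k(1-tQ+t^2)\rho_i$. We have
$(1-tQ+t^2)\ch S=\rho_0$, where $\ch$ now denotes the graded
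$\Gamma$--character. Hence for an ideal $J\in\M(v)$
\begin{equation}\label{e:mJ}
m_v=(1-tQ+t^2)\ch J .
\end{equation}
If $J$ has an equivariant free resolution $0\to P_1\to P_0\to J\to0$, the right
hand side of (\ref{e:mJ}) is the character of the generators of $P_0$ minus
that of the generators of $P_1$.

Let $m\in\mathcal L$. Since $m$ is even, there are Laurent polynomials $f_0$
and $f_1$ in $t^2$ with non--negative integer coefficients such that
\[
m+f_0\rho_0-f_1\rho_0\equiv\rho_0\pmod{1-tQ+t^2}.
\]
Let $P_0$ and $P_1$ be the free graded equivariant $S$--modules whose
generators have the characters $m+f_0\rho_0$ and $f_1\rho_0$. Let
$\mathcal E_0$ and $\mathcal E_1$ be the associated $\Gamma$--equivariant
vector bundles on $\PP^1=\mathrm{Proj}\,S$. By the Koszul complex, $1-tQ+t^2$
vanishes in the equivariant Grothendieck group of $\PP^1$. Therefore
\begin{equation}\label{e:K}
[\mathcal E_0]=[\mathcal E_1]+[\mathcal O].
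\end{equation}
In particular the two bundles have ranks $s+1$ and $s$ for some $s\ge0$.

Let $N$ be a large multiple of $|\Gamma|$. The stabilizer $\Gamma_z$ of any
point $z\in\PP^1$ acts trivially on the fibre of $\mathcal O(-N)$. An orbit has
at most $|\Gamma|$ points, so for $N$ large the evaluation map
\[
\Hom_\Gamma(\mathcal E_1(-N),\mathcal E_0)\to
\Hom_{\Gamma_z}(\mathcal E_1(-N)_z,\mathcal E_{0,z})
\]
is surjective for every $z$.

For all but finitely many $z$ we have $\Gamma_z=\{\pm1\}$, and this group acts
trivially on both fibres by evenness. The target is then the space of all
$(s+1)\times s$ matrices, in which the non--injective ones have codimension at
least $2$. At each of the remaining points the target contains an injective
map, by (\ref{e:K}). Hence a general equivariant map
$\phi:\mathcal E_1(-N)\to\mathcal E_0$ is injective on every fibre. Its
cokernel is an equivariant line bundle. Taking determinants in (\ref{e:K}), we
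find that it is $\mathcal O(sN)$.

The map $\phi$ comes from an injection $P_1(-N)\to P_0$. The cokernel of the
latter has projective dimension at most one, and so has no non--zero submodule
of finite length. It therefore embeds in
$\bigoplus_kH^0(\PP^1,\mathcal O(sN+k))=S(sN)$, with finite dimensional
quotient. So it is $J(sN)$ for a graded $\Gamma$--stable ideal $J$ of finite
colength. By (\ref{e:mJ}) the diagram $\theta$ of $J$ satisfies
\[
m_\theta=t^{sN}\bigl(m+f_0\rho_0-t^Nf_1\rho_0\bigr).
\]
Thus $\theta$ is dominant and $M_\theta$ is a spectral shift of $M$. It occurs
in $L_0$ by Corollary \ref{c:one}.

Finally let $\g=E_8$. Number the vertices so that $0,1,\dots,7$ form a chain
and $8$ is joined to $5$. Modulo $\mathcal L$ and $\rho_0$ we have the
relations $(t+t^{-1})\rho_i=\sum_{j\sim i}\rho_j$ for all $i\in I$. Those for
$i=0,\dots,4$ give $\rho_1=\dots=\rho_5=0$. Those for $i=5$ and $i=8$ give
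$\rho_6=-\rho_8$ and $(t+t^{-1})\rho_8=0$. The relation for $i=6$ now gives
$\rho_7=0$, and that for $i=7$ gives $\rho_6=0$. So every monomial lies in
$\mathcal L$.
\end{proof}

\begin{rmk}
In \cite{T} only the modules attached to border strips occur. By Theorem
\ref{t:univ} there is no comparable restriction in type $E_8$. Up to spectral
shifts and tensor products, the single module $L_0$ contains the whole
classification of finite dimensional irreducible modules among its composition
factors.
\end{rmk}

\subsection{$\mathfrak{so}_8$ case}

We finish by writing out the first degrees of $L_0$ in type $D_4$. Here
$\Gamma$ is the quaternion group, generated by $\mathrm{diag}(i,-i)$ and
$(x,y)\mapsto(y,-x)$. The central vertex is $2$, and $S^\Gamma$ is generated by
$x^4+y^4$, $x^2y^2$ and $xy(x^4-y^4)$. By the left hand side of (\ref{e:char}),
the components of degree $0$, $1$ and $2$ have dimensions $1$, $29$ and $164$.

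The ideal $(x,y)$ has $m_\theta=Y_{2,q}Y_{0,q^2}^{-1}$. So the component of
degree $1$ is the irreducible $29$--dimensional module, which is the sum of the
adjoint and the trivial representation of $U_q(\mathfrak{so}_8)$.

In degree $2$, formulas (\ref{e:mJ}) and (\ref{e:dim}) give the following
dominant diagrams.
\[
\begin{array}{c|c|c|c}
J&m_\theta&X_\theta&\dim M_\theta\\ \hline
(x^3,y^3)&Y_{2,q^3}Y_{0,q^6}^{-1}&\PP^1&29\\
(xy,\,x^4-y^4)\text{ and its conjugates}
&Y_{i,q^2}Y_{i,q^4}Y_{0,q^6}^{-1}\ \ (i=1,3,4)&\text{point}&35\\
(x^4+y^4,\,x^2y^2)&Y_{0,q^4}^2Y_{0,q^8}^{-1}&\text{point}&1
\end{array}
\]
The conjugates are taken under the normalizer of $\Gamma$, and $\PP^1$ is the
variety of lines in $S_4^\Gamma$. Since $2\cdot29+3\cdot35+1=164$, the list is
complete. The layers $\Gr^{-1}$ and $\Gr^1$ are both isomorphic to the
$29$--dimensional module, and $\N$ maps the first onto the second. The layer
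$\Gr^0$ is the direct sum of the three $35$--dimensional modules and the
trivial module. The proof of Theorem \ref{t:never}, with $k=4$, shows that this
component is not completely reducible.

\begin{thebibliography}{BMRT}

\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein and P. Deligne, {\em Faisceaux
pervers}, Ast\'erisque {\bf 100} (1982).

\bibitem[BMRT]{BMRT} M. Bershtein, E. Mukhin, L. Rybnikov and A. Trufanov, {\em
Athinization of irreducible $\widehat{\mathfrak{gl}}_n$-modules with dominant
highest weights}, arXiv:2607.07653.

\bibitem[Br]{Br} W. Bruns, {\em ``Jede'' endliche freie Aufl\"osung ist freie
Aufl\"osung eines von drei Elementen erzeugten Ideals}, J. Algebra {\bf 39}
(1976).

\bibitem[CM]{CM} M. A. de Cataldo and L. Migliorini, {\em The Hodge theory of
algebraic maps}, Ann. Sci. \'Ecole Norm. Sup. {\bf 38} (2005).

\bibitem[CP]{CP} V. Chari and A. Pressley, {\em A guide to quantum groups},
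Cambridge University Press, 1994.

\bibitem[CGGS]{CGGS} A. Craw, S. Gammelgaard, \'A. Gyenge and B. Szendr\H oi,
{\em Punctual Hilbert schemes for Kleinian singularities as quiver varieties},
Algebr. Geom. {\bf 8} (2021).

\bibitem[CBH]{CBH} W. Crawley-Boevey and M. P. Holland, {\em Noncommutative
deformations of Kleinian singularities}, Duke Math. J. {\bf 92} (1998).

\bibitem[De]{De} P. Deligne, {\em La conjecture de Weil II}, Publ. Math. IH\'ES
{\bf 52} (1980).

\bibitem[FJMM]{FJMM} B. Feigin, M. Jimbo, T. Miwa and E. Mukhin, {\em
Representations of quantum toroidal $\mathfrak{gl}_n$}, J. Algebra {\bf 380}
(2013).

\bibitem[FM]{FM} M. Freitas and E. Mukhin, {\em Thin modules for quantum
toroidal $\mathfrak{gl}_n$}, arXiv:2611.41233.

\bibitem[FH]{FH} R. Fujita and D. Hernandez, {\em Monoidal Jantzen
filtrations}, arXiv:2402.13544.

\bibitem[GKV]{GKV} V. Ginzburg, M. Kapranov and E. Vasserot, {\em Langlands
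reciprocity for algebraic surfaces}, Math. Res. Lett. {\bf 2} (1995).

\bibitem[HL]{HL} D. Hernandez and B. Leclerc, {\em Cluster algebras and quantum
affine algebras}, Duke Math. J. {\bf 154} (2010).

\bibitem[J]{J} M. Jimbo, R. Kedem, H. Konno, T. Miwa and J.-U. H. Petersen,
{\em Level-$0$ structure of level-$1$
$U_q(\widehat{\mathfrak{sl}}_2)$-modules and Macdonald polynomials}, J. Phys. A
{\bf 28} (1995).

\bibitem[K]{K} A. D. King, {\em Moduli of representations of finite dimensional
algebras}, Quart. J. Math. Oxford {\bf 45} (1994).

\bibitem[KKN]{KKN} A. N. Kirillov, A. Kuniba and T. Nakanishi, {\em Skew Young
diagram method in spectral decomposition of integrable lattice models}, Comm.
Math. Phys. {\bf 185} (1997).

\bibitem[N1]{N1} H. Nakajima, {\em Quiver varieties and finite dimensional
representations of quantum affine algebras}, J. Amer. Math. Soc. {\bf 14}
(2001).

\bibitem[N2]{N2} H. Nakajima, {\em Quiver varieties and $t$-analogs of
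$q$-characters of quantum affine algebras}, Ann. of Math. {\bf 160} (2004).

\bibitem[N3]{N3} H. Nakajima, {\em Quiver varieties and branching}, SIGMA
{\bf 5} (2009), 003.

\bibitem[N4]{N4} H. Nakajima, {\em Euler numbers of Hilbert schemes of points
on simple surface singularities and quantum dimensions of standard modules of
quantum affine algebras}, Kyoto J. Math. {\bf 61} (2021).

\bibitem[S]{S} Y. Saito, {\em Quantum toroidal algebras and their vertex
representations}, Publ. Res. Inst. Math. Sci. {\bf 34} (1998).

\bibitem[STU]{STU} Y. Saito, K. Takemura and D. Uglov, {\em Toroidal actions on
level $1$ modules of $U_q(\widehat{\mathfrak{sl}}_n)$}, Transform. Groups
{\bf 3} (1998).

\bibitem[T]{T} K. Takemura, {\em The decomposition of level-$1$ irreducible
highest weight modules with respect to the level-$0$ actions of the quantum
affine algebra $U'_q(\widehat{\mathfrak{sl}}_n)$}, J. Phys. A {\bf 31} (1998).

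\bibitem[TU]{TU} K. Takemura and D. Uglov, {\em Level-$0$ action of
$U_q(\widehat{\mathfrak{sl}}_n)$ on the $q$-deformed Fock spaces}, Comm. Math.
Phys. {\bf 190} (1998).

\bibitem[VV]{VV} M. Varagnolo and E. Vasserot, {\em Double-loop algebras and
the Fock space}, Invent. Math. {\bf 133} (1998).

\end{thebibliography}

\end{document}
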